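\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HL}{\mathcal{H}_L}
\newcommand{\HR}{\mathcal{H}_R}
\newcommand{\dX}{\dot{X}_1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\Xicl}{\Xi^{\mathrm{cl}}}
\newcommand{\Jin}{J^{\mathrm{in}}_{\mathrm{lin}}}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
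\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_2}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The conductivity measure and the sum rule]
{The zero-temperature conductivity measure for the Anderson model
via the sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Klein and M\"uller on the
zero-temperature limit of the conductivity measure for the Anderson
model. The atom at zero frequency is read off from the sum rule, after
which dominated convergence suffices. The limit is obtained at every
Fermi energy, instead of almost every.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the zero-temperature limit of the ac-conductivity of
the Anderson model. We reprove the main theorem of Klein and M\"uller
\cite{KM} by an elementary argument, which also removes the exceptional
set of Fermi energies from its conclusion.

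Klein, Lenoble and M\"uller \cite{KLM}, building on the linear response
theory of \cite{BGKS}, encoded the ac-conductivity in a finite measure
on the frequency axis. Their Kubo formula defines this measure,
$\Sigma_\mu^T$, at temperature $T=0$ provided the Fermi projection at
energy $\mu$ has a finite second moment. That condition holds in the
region of localization and is not expected where states are extended.
Klein and M\"uller \cite{KM} treated $T>0$, gave a definition of
$\Sigma_\mu^0$ for all $\mu$, and proved that
\begin{equation}
 \Sigma_\mu^T=\int_\R \dd E\,(-f_\mu^T)'(E)\,\Sigma_E^0
 \qquad\text{and}\qquad
 \lim_{T\downarrow0}\Sigma_\mu^T=\Sigma_\mu^0 ,
\end{equation}
where $f_\mu^T$ is the Fermi function. Their limit is weak for almost
every $\mu$, and strong under the moment condition. They compute the
atom of $\Sigma_\mu^T$ at zero by the Helffer--Sj\"ostrand formula,
obtain the weak limit from Lebesgue's differentiation theorem applied to
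countably many frequency intervals, and obtain the strong limit from a
separate operator decomposition. We know of no other proof. The sequel
\cite{KM2} quotes the theorem, and the many-fermion construction of Bru,
de Siqueira Pedra and Hertling \cite{BPH} concerns $T>0$.

None of these three steps is needed. Away from zero frequency,
$\Sigma_\mu^T$ converges by dominated convergence. Its total mass is a
kinetic energy, by the sum rule, and converges as well. The mass not
accounted for must collect at zero frequency, so we \emph{define} the
atom of $\Sigma_\mu^0$ to be this missing mass. One estimate then gives
both the weak and the strong limit. The same sum rule, applied to other
occupation functions, identifies the missing mass with the atom defined
in \cite{KM}.

The ingredients are not new. That the Drude weight is the deficit in the
sum rule is familiar in physics \cite{Kohn,SWZ}, and at $T>0$ an atomic
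correction at zero frequency also appears in \cite{BPH}. The sum rule
for Fermi functions and the averaging over $E$ are in \cite{KM}. The
velocity-velocity correlation measure is used in \cite{KLM,KM}; see
\cite{CGH} for a review. Lemma~\ref{lem} below combines the
Daletskii--Krein formula \cite{DK}, in its form for derivations
\cite{CS}, with two identities for the Fermi projection used in
\cite{BGKS,KLM,KM}. We prove the lemma in full. No result of \cite{KM}
is assumed.

\section{Definitions and Results}

Let $H_\omega=-\Delta+V_\omega$ on $\ell^2(\Z^d)$, where
$(-\Delta\varphi)(x)=\sum_{|y-x|=1}\varphi(y)$ and the $V_\omega(x)$ are
independent with a common bounded, compactly supported density $\rho$.
Fix $R$ with $\|H_\omega\|\le R$ almost surely. By Wegner's estimate
\cite{Weg}, the density of states measure
$\cN(B)=\E\langle\delta_0,\chi_B(H)\delta_0\rangle$ has a density
$n\le\|\rho\|_\infty$. In particular it has no atoms, so by translation
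invariance
\begin{equation}\label{noatom}
 \chi_{\{\mu\}}(H_\omega)=0\quad\text{almost surely, for each fixed }
 \mu\in\R .
\end{equation}

We work in the Hilbert space $\cK_2$ of covariant operators, with inner
product $\ip{A}{B}=\E\langle A\delta_0,B\delta_0\rangle$ and norm
$\tn{\cdot}$; it is recalled in Appendix~\ref{appA}. Left and right
multiplication by $H$ are commuting bounded self-adjoint operators
$\HL,\HR$ on $\cK_2$, and $\cL=\HL-\HR$ is the Liouvillian. With $X_1$
the first coordinate, put $\nabla A=\ii[X_1,A]$. The velocity is
$\dX=-\nabla H$, and the velocity-velocity correlation measure is
\begin{equation}
 \Phi(C)=\ip{\dX}{\chi_C(\HL,\HR)\dX}.
\end{equation}
It is a finite positive measure on $[-R,R]^2$, symmetric under
$\lambda_1\leftrightarrow\lambda_2$.

The Fermi functions are $f_\mu^T(E)=(1+\ee^{(E-\mu)/T})^{-1}$ for $T>0$,
and $f_\mu^0=\chi_{]-\infty,\mu]}$. For $T>0$ we write
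$h_\mu^T=-(f_\mu^T)'$, a probability density. Let
\begin{equation}
 Y_\mu^T=\nabla f_\mu^T(H),\qquad
 \Xi_0=\{\mu\in\R;\ Y_\mu^0\in\cK_2\}.
\end{equation}
For $T>0$ we always have $Y_\mu^T\in\cK_2$, by Lemma~\ref{lem}. Below,
$B\subset\R$ is a Borel set, $\bdelta_0$ is the unit mass at $0$, and
$m(g)$ is the integral of a function $g$ against a measure $m$.

\begin{definition}[\cite{KLM,KM}]\label{def1}
For $T>0$, and for $T=0$ with $\mu\in\Xi_0$, the conductivity measure is
$\Sigma_\mu^T(B)=\pi\ip{\dX}{\chi_B(\cL)Y_\mu^T}$.
\end{definition}

If $f\in C^1(\R)$ or $f=f_\mu^0$, set
\begin{equation}
 W_f(\lambda_1,\lambda_2)
 =-\frac{f(\lambda_1)-f(\lambda_2)}{\lambda_1-\lambda_2}
 \qquad(\lambda_1\ne\lambda_2),
\end{equation}
with $W_f(\lambda,\lambda)=-f'(\lambda)$ in the first case and
$W_f(\lambda,\lambda)=0$ in the second. We write $W_\mu^T$ when
$f=f_\mu^T$. This function is symmetric, nonnegative, and at most
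$|\lambda_1-\lambda_2|^{-1}$. With $e_1$ the first unit vector, define
for all $T\ge0$ and $\mu\in\R$
\begin{align}
 \Gamma_\mu^T(B)&=\pi\int_{\lambda_1\neq\lambda_2}
   W_\mu^T\,\chi_B(\lambda_1-\lambda_2)\,\dd\Phi,\\
 \Psi(B)&=\pi\,\Phi\bigl(\{(\lambda,\lambda);\ \lambda\in B\}\bigr),\\
 \kappa(B)&=-\pi\,\E\langle\delta_{e_1}+\delta_{-e_1},
   \chi_B(H)\delta_0\rangle .
\end{align}
The first two are the measures of \cite[Theorem~2]{KM}, written in terms
of $\Phi$. Each $\Gamma_\mu^T$ is positive and even, and has no atom at
$0$; that $\Gamma_\mu^0$ is finite remains to be shown. The real measure
$\kappa$ satisfies $|\kappa(f)|\le\sqrt2\,\pi\sup|f|$.

\begin{theorem}\label{thm1}
\textup{(i)} We have
\begin{equation}\label{decomp}
 \Sigma_\mu^T=\Psi(h_\mu^T)\,\bdelta_0+\Gamma_\mu^T\quad(T>0),
 \qquad
 \Sigma_\mu^0=\Gamma_\mu^0\quad(\mu\in\Xi_0).
\end{equation}
In both cases $\Sigma_\mu^T$ is positive and even, with total mass
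$\kappa(f_\mu^T)\le\sqrt2\,\pi$.

\textup{(ii)} The missing mass
\begin{equation}\label{psi}
 \psi(\mu):=\kappa(f_\mu^0)-\Gamma_\mu^0(\R)
\end{equation}
is nonnegative for every $\mu\in\R$, so $\Gamma_\mu^0$ is finite. The
function $\psi$ is Borel, vanishes on $\Xi_0$, and satisfies
$\Psi(\dd E)=\psi(E)\,\dd E$.
\end{theorem}

The next definition therefore extends Definition~\ref{def1}.

\begin{definition}\label{def2}
For every $\mu\in\R$, let $\Sigma_\mu^0=\psi(\mu)\bdelta_0+\Gamma_\mu^0$.
\end{definition}

Consider an electric field in the $x_1$-direction with real amplitude
$\cE(t)=\int\dd\nu\,\ee^{\ii\nu t}\widehat\cE(\nu)$, where
$\widehat\cE\in C(\R)\cap L^1(\R)$. Its in-phase linear-response current
is
\begin{equation}\label{current}
 \Jin(t;\mu,T,\cE)=\int_\R\Sigma_\mu^T(\dd\nu)\,
 \ee^{\ii\nu t}\,\widehat\cE(\nu).
\end{equation}
As in \cite{KM}, we use this formula for all $T\ge0$ and $\mu\in\R$. For
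its physical derivation in the setting of Definition~\ref{def1}, see
\cite{BGKS,KLM,KM}.

\begin{theorem}\label{main}
\textup{(i)} For every $T\ge0$ the map $\mu\mapsto\Sigma_\mu^T$ is
strongly measurable, that is, $\mu\mapsto\Sigma_\mu^T(B)$ is Borel for
each $B$. For all $T>0$ and $\mu\in\R$,
\begin{equation}\label{conv}
 \Sigma_\mu^T(B)=\int_\R\dd E\,(-f_\mu^T)'(E)\,\Sigma_E^0(B).
\end{equation}

\textup{(ii)} For every $\mu\in\R$ and every bounded continuous $g$, we
have $\lim_{T\downarrow0}\Sigma_\mu^T(g)=\Sigma_\mu^0(g)$. If
$\psi(\mu)=0$, in particular if $\mu\in\Xi_0$, then
$\Sigma_\mu^T\to\Sigma_\mu^0$ in total variation.

\textup{(iii)} For all $\mu,t\in\R$, we have
$\lim_{T\downarrow0}\Jin(t;\mu,T,\cE)=\Jin(t;\mu,0,\cE)$.
\end{theorem}

\begin{remark}
In \cite{KM}, $\psi$ denotes any density of $\Psi$ that vanishes on
$\Xi_0$. Replacing \eqref{psi} by such a density changes $\Sigma_\mu^0$
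only for $\mu$ in a Lebesgue-null subset of $\R\setminus\Xi_0$. Part (i)
is unaffected, and (ii) and (iii) persist for all $\mu\in\Xi_0$ and
almost all other $\mu$. Thus Theorem~\ref{main} contains the main
theorem, \cite[Theorem~3]{KM}. The assertions of
\cite[Theorems~1 and~2]{KM} not covered above are recovered in
Appendix~\ref{appB}, which the proof of Theorem~\ref{main} does not use.
\end{remark}

\begin{remark}
Independence and the density $\rho$ enter Theorems~\ref{thm1}
and~\ref{main} only through \eqref{noatom}. The density of states of a
bounded ergodic potential on $\Z^d$ never has atoms \cite{DS}, so both
theorems hold for all such potentials. We do not address whether $\psi$
vanishes identically for the Anderson model.
\end{remark}

\section{Proofs}

We begin with a chain rule and the sum rule it implies. Apart from the
spectral theorem, the proof uses that $\nabla$ is closed and obeys the
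Leibniz rule \eqref{leibniz}.

\begin{lemma}\label{lem}
Let $f\in C^1(\R)$, or let $f=f_\mu^0$ with $\mu\in\Xi_0$. Then
$\nabla f(H)\in\cK_2$, $W_f\in L^2(\Phi)$, and
\begin{gather}
 \nabla f(H)=W_f(\HL,\HR)\,\dX,\label{chain}\\
 \pi\int W_f\,\dd\Phi=\kappa(f).\label{sumrule}
\end{gather}
\end{lemma}

\begin{proof}
The Leibniz rule gives $\nabla H^k=-\sum_{j=0}^{k-1}H^j\dX H^{k-1-j}$,
which is \eqref{chain} for monomials. Given $f\in C^1(\R)$, choose
polynomials with $p_k\to f$ and $p_k'\to f'$ uniformly on $[-R,R]$. By
the mean value theorem, $W_{p_k}\to W_f$ uniformly on $[-R,R]^2$. Since
$\nabla$ is closed, \eqref{chain} holds for $f$.

Now let $f=f_\mu^0$ with $\mu\in\Xi_0$, and put $P=f(H)$, $Y=\nabla P$.
Applying $\nabla$ to $P^2=P$ and to $HP=PH$ gives
\[
 \bigl(f(\HL)+f(\HR)-1\bigr)Y=0,\qquad
 \cL Y=-\bigl(f(\HL)-f(\HR)\bigr)\dX .
\]
On the diagonal $\lambda_1=\lambda_2$ we have
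$f(\lambda_1)+f(\lambda_2)-1=\pm1$, so the first identity implies
$\chi_{\{0\}}(\cL)Y=0$. The second can therefore be divided by $\cL$:
apply $\cL^{-1}\chi_{]\eps,\infty[}(|\cL|)$ and let $\eps\downarrow0$.
This yields $W_f\in L^2(\Phi)$ and \eqref{chain}.

In either case \eqref{chain} gives
\[
 \int W_f\,\dd\Phi=\ip{\dX}{\nabla f(H)}
 =-\E\langle X_1H\delta_0,\,X_1f(H)\delta_0\rangle .
\]
As $X_1^2H\delta_0=\delta_{e_1}+\delta_{-e_1}$, this is \eqref{sumrule}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{chain}, Definition~\ref{def1} reads
\begin{equation}\label{push}
 \Sigma_\mu^T(B)=\pi\int W_\mu^T\,\chi_B(\lambda_1-\lambda_2)\,\dd\Phi .
\end{equation}
Separating the diagonal gives \eqref{decomp}, and \eqref{sumrule} gives
the total mass. This proves (i), and shows that $\psi=0$ on $\Xi_0$.
Tonelli's theorem shows that $\mu\mapsto\Gamma_\mu^T(B)$ is Borel for
every $T\geq0$, and hence so is $\psi$.

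Fix $\mu\in\R$ and let $I_\eps=[-\eps,\eps]$. As $T\downarrow0$, we have
$f_\mu^T\to f_\mu^0$ except at $\mu$. By \eqref{noatom}, $\kappa$ has no
atom at $\mu$, and the lines $\lambda_1=\mu$ and $\lambda_2=\mu$ are
$\Phi$-null. Since $0\le W_\mu^T\le1/\eps$ where
$|\lambda_1-\lambda_2|>\eps$, dominated convergence gives, for every
$\eps>0$,
\begin{equation}\label{limits}
 \Sigma_\mu^T(\R)\to\kappa(f_\mu^0),\qquad
 |\Sigma_\mu^T-\Gamma_\mu^0|(\R\setminus I_\eps)\to0 .
\end{equation}
Hence $\Gamma_\mu^0(\R\setminus I_\eps)\le\kappa(f_\mu^0)$. Letting
$\eps\downarrow0$, we get $\psi(\mu)\ge0$.

Finally, let $h\ge0$ be continuous and integrable, and put
\[
 f(\lambda)=\int_\lambda^\infty\dd E\,h(E)
 =\int_\R\dd E\,h(E)f_E^0(\lambda).
\]
Then $W_f(\lambda,\lambda)=h(\lambda)$, and
$W_f=\int\dd E\,h(E)W_E^0$ off the diagonal. By Tonelli's theorem,
\begin{equation}\label{average}
 \pi\int W_f\,\chi_B(\lambda_1-\lambda_2)\,\dd\Phi
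 =\Psi(h)\,\bdelta_0(B)+\int_\R\dd E\,h(E)\,\Gamma_E^0(B).
\end{equation}
For $B=\R$ the left side is
$\kappa(f)=\int\dd E\,h(E)\kappa(f_E^0)$, by \eqref{sumrule}. Thus
$\Psi(h)=\int\dd E\,h(E)\psi(E)$ for all such $h$, and $\psi$ is a
density of $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Measurability follows from that of $\psi(\mu)$, $\Psi(h_\mu^T)$ and
$\Gamma_\mu^T(B)$. Take $h=h_\mu^T$ in \eqref{average}, so that
$f=f_\mu^T$. By \eqref{push} and $\Psi(\dd E)=\psi(E)\,\dd E$, the result
is \eqref{conv}.

(ii) Let $D^T=\Sigma_\mu^T-\Sigma_\mu^0$. By construction,
$\Sigma_\mu^0$ has total mass $\kappa(f_\mu^0)$ and agrees with
$\Gamma_\mu^0$ away from $0$. So \eqref{limits} says that $D^T(\R)\to0$
and $|D^T|(\R\setminus I_\eps)\to0$. It follows that
$\Sigma_\mu^T(I_\eps)\to\Sigma_\mu^0(I_\eps)$, and therefore
\[
 \limsup_{T\downarrow0}|D^T|(\R)\le2\,\Sigma_\mu^0(I_\eps).
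\]
The right side tends to $2\psi(\mu)$ as $\eps\downarrow0$, which proves
the claim on total variation. For bounded continuous $g$, write
$D^T(g)=g(0)D^T(\R)+D^T(g-g(0))$ to get
\[
 \limsup_{T\downarrow0}|D^T(g)|
 \le2\,\Sigma_\mu^0(I_\eps)\,\sup_{I_\eps}|g-g(0)| ,
\]
and let $\eps\downarrow0$.

(iii) All the measures are supported in $[-2R,2R]$, and the integrand in
\eqref{current} is continuous. Apply (ii).
\end{proof}

\appendix

\section{Covariant operators}\label{appA}

We recall the standard setting of \cite[Section~3]{BGKS} and
\cite[Section~3]{KLM}, in matrix form. Let $\tau_a$, $a\in\Z^d$, be the
measure-preserving shifts of the potential. A random matrix $A$ is
covariant if $A_{\tau_a\omega}(x+a,y+a)=A_\omega(x,y)$, and it belongs
to $\cK_2$ if
\[
 \tn{A}^2=\E\sum_x|A(x,0)|^2<\infty .
\]
The column $A(\cdot,0)$ thus identifies $\cK_2$ with
$L^2(\Omega\times\Z^d)$. By covariance, the conjugate transpose
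$A\mapsto A^*$ preserves the norm. In particular, all rows and columns
of $A\in\cK_2$ are almost surely square summable.

Let $\cK_\infty\subset\cK_2$ consist of the covariant operators that are
bounded uniformly in $\omega$. Left and right matrix multiplication by
elements of $\cK_\infty$ are bounded on $\cK_2$ and commute with each
other. For bounded Borel $f$ we have $f(\HL)A=f(H)A$ and
$f(\HR)A=Af(H)$. Hence
\begin{equation}\label{rect}
 \Phi(B\times C)=\tn{\chi_B(H)\,\dX\,\chi_C(H)}^2 ,
\end{equation}
and taking adjoints shows that $\Phi$ is symmetric.

The operator $\nabla$ is given by
$(\nabla A)(x,y)=\ii(x_1-y_1)A(x,y)$, on the domain
$\cD=\{A\in\cK_2;\ \nabla A\in\cK_2\}$. On $L^2(\Omega\times\Z^d)$ it is
multiplication by $\ii x_1$, so it is closed. If
$A,A'\in\cK_\infty\cap\cD$, then $AA'\in\cD$ and
\begin{equation}\label{leibniz}
 \nabla(AA')=(\nabla A)A'+A\,\nabla A' .
\end{equation}
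To see this, insert $x_1-y_1=(x_1-z_1)+(z_1-y_1)$ into
$\sum_z(x_1-y_1)A(x,z)A'(z,y)$. Almost surely both resulting series
converge absolutely, by the Cauchy--Schwarz inequality.

\section{Complements and the region of complete localization}\label{appB}

Following \cite{KM}, let $\Xicl$ be the union of the open intervals $I$
for which there are $C<\infty$ and $\zeta>0$ with
\begin{equation}\label{decay}
 \E\sup_{E\in I}|\langle\delta_x,f_E^0(H)\delta_0\rangle|^2
 \le C\ee^{-|x|^\zeta}\qquad\text{for all }x\in\Z^d .
\end{equation}
It is an open subset of $\Xi_0$. The domain assertions in
\cite[Theorem~2]{KM} amount to the finiteness of $\Gamma_\mu^T$ and to
$W_f\in L^2(\Phi)$ in Lemma~\ref{lem}. The other remaining statements of
\cite{KM} are as follows.

\begin{proposition}
\textup{(i)} We have $\psi\le4\pi n$ almost everywhere, and
$\supp\Psi\subset\overline{\R\setminus\Xi_0}\subset\R\setminus\Xicl$.

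\textup{(ii)} If $\mu\in\Xi_0$ and
$\mathcal F=f_\mu^0(\HL)-f_\mu^0(\HR)$, then
\[
 \Sigma_\mu^0(B)=\pi\ip{Y_\mu^0}{\chi_B(\cL)(-\cL)\mathcal F\,Y_\mu^0}.
\]

\textup{(iii)} The map $T\mapsto\Sigma_\mu^T$ is continuous in total
variation on $]0,\infty[$.

\textup{(iv)} If $\mu\in\Xicl$, then $Y_\mu^T\to Y_\mu^0$ in $\cK_2$ as
$T\downarrow0$.
\end{proposition}

\begin{proof}
(i) By \eqref{rect} and $\|\dX\|\le2$, we have
$\Psi(B)\le\pi\Phi(\R\times B)\le4\pi\cN(B)$. The inclusions hold
because $\psi=0$ on $\Xi_0\supset\Xicl$ and $\Xicl$ is open.

(ii) By \eqref{chain}, the right side is \eqref{push} with $W_\mu^0$
replaced by $(\lambda_1-\lambda_2)^2(W_\mu^0)^3$. These two functions
are equal.

(iii) The function $W_\mu^T$ is pointwise continuous in $T$ and bounded
by $1/(4T)$. Use dominated convergence in \eqref{push}.

(iv) Take $I\ni\mu$ as in \eqref{decay}. The map $E\mapsto Y_E^0\in\cK_2$
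is bounded and continuous on $I$: each matrix element is continuous in
$L^2(\Omega)$ by \eqref{noatom}, and \eqref{decay} dominates the sum
over $x$. Moreover,
\[
 0\le W_\mu^T-\int_I\dd E\,h_\mu^T(E)W_E^0
 \le\sup_{\R\setminus I}h_\mu^T\qquad\Phi\text{-a.e.}
\]
Off the diagonal this follows from
$W_\mu^T=\int\dd E\,h_\mu^T(E)W_E^0$ and $\int\dd E\,W_E^0=1$. On the
diagonal it follows from $\Psi(I)=0$. By \eqref{chain} and Minkowski's
inequality in $L^2(\Phi)$,
\begin{align*}
 \tn{Y_\mu^T-Y_\mu^0}\le{}&\int_I\dd E\,h_\mu^T(E)\,\tn{Y_E^0-Y_\mu^0}\\
 &+\tn{Y_\mu^0}\int_{\R\setminus I}\dd E\,h_\mu^T(E)
 +\tn{\dX}\,\sup_{\R\setminus I}h_\mu^T .
\end{align*}
All three terms tend to $0$, since
$h_\mu^T(E)\le T^{-1}\ee^{-|E-\mu|/T}$.
\end{proof}

\end{document}
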